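\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Exact exit point asymptotics in LPP]
{Exact tail asymptotics for exit points in stationary exponential last-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Emrah, Janjigian and Sepp\"al\"ainen showed that the point where a geodesic of stationary exponential last-passage percolation leaves a down-right path has tails between $e^{-Cy^3}$ and $e^{-cy^3}$. We determine these tails up to a factor $1+o(1)$. A single explicit formula covers all down-right paths and directions, and both moderate and large deviations. In the moderate range it becomes $\frac{243\sqrt3}{32\pi}\,y^{-6}e^{-8y^3/27}$. In particular the sharp constant in the exponent is $8/27$, which answers a question of those authors. The exponential factor alone is an upper bound for every system size, and this has a short probabilistic proof. The asymptotics come from an exact formula for the joint law of the passage time and the first step of the geodesic. As an application we obtain the tail of the Pr\"ahofer--Spohn distribution.
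\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aim of the paper}

This paper computes the probability that a geodesic of stationary last-passage percolation (LPP) with exponential weights crosses a given down-right path far from its typical location. The order of the logarithm of this probability was found by Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. We identify the rate function, the polynomial prefactor and the multiplicative constant, with a relative error that is uniform in all parameters. Readers who know \cite{EJS} can read the definitions in Section \ref{SsRate} and go directly to Theorem \ref{TMain}.

\subsection{Exit points and the coupling method}

Exponential LPP is a basic model of the Kardar--Parisi--Zhang (KPZ) class. Over distance $N$ its passage times fluctuate on the scale $N^{1/3}$ and its geodesics on the scale $N^{2/3}$. The coupling method \cite{BCS,CG} derives such statements by comparison with a family of stationary versions of the model, indexed by $z\in(0,1)$. The errors in these comparisons are tail probabilities of exit points.

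The main results of \cite{EJS}, Theorems 3.1 and 3.4 there, say that an exit point deviates by more than $sN^{2/3}$ with probability between $e^{-Cs^3}$ and $e^{-cs^3}$. The direction of the geodesic is confined to a cone away from the axes, $s$ is at most a small multiple of $N^{1/3}$ in the lower bound, and the constants depend on the cone. For the deviation $y$ measured in the standard KPZ units, Remark 3.2 of \cite{EJS} gives the upper bound $e^{-(1+o(1))y^3/6}$ and leaves open whether $1/6$ is sharp.

\subsection{Overview of the results and proofs}

Theorem \ref{TMain} attaches to each exit point tail event a vertex $(m,n)$ and two explicit numbers $\Phi=\Phi(m,n,z)$ and $K=K(m,n,z)$. The probability of the event is always at most $e^{-\Phi}$, and it equals
\begin{equation}\label{EIntro}
K e^{-\Phi}\Big(1+O\Big(\frac1{\min\{\Phi,m,n\}}\Big)\Big)
\end{equation}
once $\min\{\Phi,m,n\}$ is large. The implied constant is absolute. There is no cone condition and no upper limit on the size of the deviation. For moderate deviations, \eqref{EIntro} reduces to the function
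\begin{equation}\label{EPsi}
\Psi(y)=\frac{243\sqrt3}{32\pi}\,y^{-6}\exp\Big\{-\frac{8}{27}y^3\Big\};
\end{equation}
see Corollaries \ref{CMod} and \ref{CBase}. For example, take the stationary geodesic to $(n,n)$ with $z=1/2$. The probability that it follows the horizontal axis for more than $s(2n)^{2/3}$ steps is
\[
(1+o(1))\,\frac{486\sqrt3}{\pi}\,s^{-6}e^{-s^3/27}\quad\text{for }1\ll s\ll n^{1/12},
\]
and it is $e^{-(1+o(1))s^3/27}$ for $1\ll s\ll n^{1/3}$.

As in \cite{EJS}, stationarity reduces the problem to the first step of the geodesic. One must estimate $\P\{A>B\}$, where $A$ and $B$ are the passage times with a horizontal and a vertical first step. The upper bound follows the proof of \cite[Proposition 3.3]{EJS}, which rests on an identity of Rains \cite{Rains}. The new observation is that the two factors separated there by the Cauchy--Schwarz inequality are monotone in opposite directions. The Harris inequality therefore separates them with no loss in the exponent.

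For the asymptotics we derive a formula for the density of $A$ on the event $\{A>B\}$ (Proposition \ref{PFormula}). We give the origin a weight distributed according to Lebesgue measure and apply the Robinson--Schensted--Knuth (RSK) correspondence. The event $\{A>B\}$ then corresponds to the collision of two neighbouring entries of a Gelfand--Tsetlin pattern. The leading term of the resulting series is a triple contour integral. It admits Gaussian bounds along two explicit circles for all $m$ and $n$, which is the source of the uniformity in \eqref{EIntro}. Values of $A$ far from the optimal one are excluded by further use of the Harris inequality.

\subsection{Applications and limitations}

The scaling limit of the exit point is the maximizer of the sum of a Brownian motion and a parabolic Airy process. Its density is the stationary KPZ scaling function of Pr\"ahofer and Spohn \cite{PS}; see \cite{Pim22}. Numerical work going back to \cite{PS} suggests that this function decays roughly like $e^{-0.295|y|^3}$. Theorem \ref{TKPZ} shows that its integrated tail is $\Psi(y)(1+O(y^{-3}))$, with $8/27=0.296\ldots$ in the exponent. We also obtain exact asymptotics for the stationary competition interface, and a central limit theorem for the passage time conditioned on the unlikely first step.

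Only the bound $e^{-\Phi}$ is proved within the coupling method; the proof of \eqref{EIntro} uses exact solvability. For nonstationary boundary parameters we obtain, as in \cite{EJS}, the upper and lower bounds that follow by monotonicity. These do not match in general.

\subsection{Related literature}

Polynomial tail bounds for the stationary exit point go back to \cite{BCS}. For the exit from the axes, cubic-exponential upper bounds were proved in \cite{Bhatia,EJS20} and a lower bound of the same order in \cite{SS}. The treatment of general down-right paths in \cite{EJS} is the work closest to ours. Rains' identity has since been used for other stationary models, for instance in \cite{LS}. We know of no earlier proof of the sharp constant, the large deviation rate or the prefactor for the stationary exit point.

Sharp results exist for other initial conditions. Agarwal and Basu \cite{AB} found the leading constant in the exponent for the midpoint of the point-to-point geodesic and for the endpoint of the point-to-line geodesic, for deviations up to a small power of $N$ in KPZ units. Das, Dauvergne and Vir\'ag \cite{DDV} obtained the midpoint constant in the directed landscape. Alberts, Basu, Groathouse and Shen \cite{ABGS} determined the exponential rate of macroscopic midpoint deviations. For the limiting point-to-line endpoint, tail expansions with prefactors are available \cite{BL,Schehr}. The mechanism in the stationary model is different, because an upper deviation of $A$ competes with a lower deviation of $B$ of comparable cost.

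The use of RSK and contour integrals for passage times originates in \cite{BR,Joh}, and the inhomogeneous weights in our derivation are those of \cite{BP}. The two-point function of the stationary exclusion process, which is closely related to the exit point, was analysed on the KPZ scale in \cite{BFP,FS}. Formulas for the density of the limiting maximizer appear in the physics literature in \cite{LeD,MT}.

\subsection{Organization of the paper}

Section \ref{SModel} defines the model and the quantities $\Phi$ and $K$. Section \ref{SMain} states the main results and Section \ref{SApp} the applications. Their proofs are in Sections \ref{SPf} and \ref{SPfApp}. Appendix \ref{SLap} contains the form of Laplace's method that we use.

\subsection*{Notation and conventions}

We write $[N]=\{1,\dots,N\}$. Inequalities and minima $x\wedge x'$ of vertices are taken coordinatewise. The letters $c$ and $C$ denote positive constants that may change from line to line. They, and the constants implied by $O(\cdot)$ and $\asymp$, are absolute unless a dependence is indicated. Statement numbers in \cite{EJS} refer to its arXiv version.

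\section{Exit points and their rate function}\label{SModel}

\subsection{Passage times with boundary weights}

Let $\eta(i,j)$, $i,j\in\Z_{\ge0}$, be independent exponential variables of rate $1$. Fix $w>0$ and $z<1$. The weight of the vertex $(i,j)$ is $\eta(i,j)$ if $i,j>0$, it is $\eta(i,0)/w$ if $i>j=0$, and it is $\eta(0,j)/(1-z)$ if $j>i=0$. The origin has weight zero. The passage time between two vertices is the largest total weight of an up-right path joining them, endpoints included. The almost surely unique maximizing path is the geodesic.

For $m,n\ge1$, let $A^w$, $B^z$ and $G^{w,z}=\max\{A^w,B^z\}$ be the passage times to $(m,n)$ from $(1,0)$, $(0,1)$ and $(0,0)$, respectively. They are nondecreasing functions of $\eta$, and $A^w$ is nonincreasing in $w$. The case $w=z\in(0,1)$ is the stationary model. Its \emph{first step probability} is
\[
\cP^z(m,n)=\P\{A^z>B^z\}.
\]
Rains' identity (\cite{Rains}; see \cite[Proposition 2.1]{EJS} for a probabilistic proof) states that
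\begin{equation}\label{ERains}
\E\big[e^{(w-z)G^{w,z}}\big]=\Big(\frac wz\Big)^m\Big(\frac{1-z}{1-w}\Big)^n\quad\text{for }w,z\in(0,1).
\end{equation}
We also use the Harris inequality \cite{Harris}. If $X$ and $Y$ are nonnegative functions of $\eta$, then $\E[XY]\ge\E[X]\E[Y]$ when both are nonincreasing, and $\E[XY]\le\E[X]\E[Y]$ when one is nondecreasing and the other nonincreasing.

\subsection{Exit points from down-right paths}

Let $\nu=(\nu_1,\dots,\nu_\ell)$ be a path in $\Z_{\ge0}^2$ with steps $(1,0)$ and $(0,-1)$. Let $V_\nu$ be the set of vertices $x$ that are not above $\nu_1$, are not to the right of $\nu_\ell$, and satisfy $x\ge\nu_k$ for some $k$. For $x\in V_\nu$ the geodesic from the origin to $x$ meets $\nu$. The \emph{exit point} $Z^{w,z}_\nu(x)\in[\ell]$ is the index in $\nu$ of the last vertex of this geodesic that lies on $\nu$. We write $Z_\nu^z=Z_\nu^{z,z}$. Two facts are taken from \cite[Lemmas 5.3 and 5.4]{EJS}.

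\begin{lem}[\cite{EJS}]\label{LEJS}\leavevmode
\begin{enumerate}[\normalfont(a)]
\item $Z_\nu^{w,z}(x)$ is nonincreasing in $w$ and in $z$.
\item Let $w=z\in(0,1)$, $p,q\ge0$ and $m,n\ge1$. With probability $\cP^z(m,n)$, the geodesic from the origin to $(p+m,q+n)$ contains a vertex $(i,q)$ with $i>p$.
\end{enumerate}
\end{lem}

\subsection{The rate function and the prefactor}\label{SsRate}

For $m,n\ge1$ and $u\in(0,1)$ put
\[
M(u)=\frac mu+\frac n{1-u},\qquad \gamma=(\sqrt m+\sqrt n)^2,\qquad \zeta=\frac{\sqrt m}{\sqrt m+\sqrt n},\qquad \sigma=\Big(\frac{\gamma}{\zeta(1-\zeta)}\Big)^{1/3}.
\]
The function $M$ is strictly convex, with minimum $\gamma$ at $\zeta$, and $M(z)$ is the mean of $G^{z,z}$. A horizontal first step is the unlikely one when $z>\zeta$.

For $z\in(\zeta,1)$, let $\lambda$ be the solution in $(0,z/2)$ of
\begin{equation}\label{Elambda}
\frac{(z-\lambda)(z-2\lambda)}{(1-z+\lambda)(1-z+2\lambda)}=\frac mn .
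\end{equation}
It exists and is unique, since the left side decreases strictly from $z^2/(1-z)^2>m/n$ to $0$. Set
\[
a_*=z-2\lambda,\quad b_*=z-\lambda,\quad t_*=\frac m{a_*b_*},\quad
\Lambda=\frac{t_*\lambda^3}{b_*(1-b_*)},\quad \theta=\frac{a_*(1-a_*)}{b_*(1-b_*)} .
\]
The \emph{rate function} and the \emph{prefactor} are
\begin{equation}\label{EPhiK}
\Phi=m\log\Big(1-\frac{\lambda^2}{b_*^2}\Big)-n\log\Big(1-\frac{\lambda^2}{(1-b_*)^2}\Big),
\qquad
K=\frac{2}{\pi\Lambda^2}\sqrt{\frac{\theta}{2+\theta}} .
\end{equation}
We display the arguments $(m,n)$ or $(m,n,z)$ of these quantities when needed.

\section{Main asymptotics for exit points}\label{SMain}

\subsection{The main theorem}

\begin{thm}\label{TMain}
There is an absolute constant $C_0$ with the following property. Let $\nu=(\nu_1,\dots,\nu_\ell)$ be a down-right path in $\Z_{\ge0}^2$, let $x\in V_\nu$ and $k\in[\ell-1]$, and suppose that
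\[
(m,n)=x-\nu_k\wedge\nu_{k+1}
\]
lies in $\Z_{>0}^2$. Let $z\in(\zeta(m,n),1)$, and define $\Phi$ and $K$ by \eqref{EPhiK}.
\begin{enumerate}[\normalfont(a)]
\item $\P\{Z^z_\nu(x)>k\}\le e^{-\Phi}$.
\item If $\min\{\Phi,m,n\}\ge C_0$, then
\[
\bigg|\frac{\P\{Z^z_\nu(x)>k\}}{Ke^{-\Phi}}-1\bigg|\le\frac{C_0}{\min\{\Phi,m,n\}} .
\]
\item Let $w'>0$ and $z'<1$. The upper bounds in {\rm(a)} and {\rm(b)} hold for $\P\{Z_\nu^{w',z'}(x)>k\}$ if $\min\{w',z'\}\ge z$. The lower bound in {\rm(b)} holds for it if $\max\{w',z'\}\le z$.
\end{enumerate}
\end{thm}

\begin{rem}
Reflection in the diagonal gives the other tail. For $z<\zeta(m,n)$, parts (a) and (b) hold for $\P\{Z_\nu^z(x)\le k\}$ with $\Phi$ and $K$ evaluated at $(n,m,1-z)$.
\end{rem}

\begin{rem}
As functions of $(m,n)$, the rate $\Phi$ is homogeneous of degree $1$ and $K$ of degree $-2$. A macroscopic deviation in a system of size $N$ therefore has probability of order $N^{-2}e^{-\Phi}$, with $\Phi$ of order $N$.
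\end{rem}

\subsection{Moderate deviations}

Recall the function $\Psi$ from \eqref{EPsi}.

\begin{cor}\label{CMod}
There are absolute constants $c_0,C_0>0$ such that the following holds. In the setting of Theorem \ref{TMain} put $y=\sigma(z-\zeta)$, and assume $y\le c_0(m\wedge n)^{1/3}$. Then
\[
\P\{Z_\nu^z(x)>k\}\le\exp\Big\{-\frac8{27}y^3+\frac{C_0y^4}{(m\wedge n)^{1/3}}\Big\}.
\]
If also $y\ge C_0$, then
\[
\bigg|\log\frac{\P\{Z_\nu^z(x)>k\}}{\Psi(y)}\bigg|\le C_0\Big(\frac1{y^3}+\frac{y^4}{(m\wedge n)^{1/3}}\Big).
\]
\end{cor}

The variable $y$ is the one called $s$ in \cite[Remark 3.2]{EJS}, so the constant $1/6$ there is not sharp. The next corollary uses the format of the main theorems of \cite{EJS}, where the deviation is counted from a base vertex $\nu_{k_0}$. Let $S_\delta=\{(m,n)\in\Z_{>0}^2:\delta\le m/n\le1/\delta\}$.

\begin{cor}\label{CBase}
For each $\delta>0$ there are $c_0=c_0(\delta)>0$ and $C_0=C_0(\delta)$ such that the following holds. Let $(m,n)\in S_\delta$, and let $\nu$ be a down-right path in $\Z^2_{\ge0}$ with $x=\nu_{k_0}+(m,n)\in V_\nu$. For $r\in[\ell-k_0]$ write $\nu_{k_0+r}=\nu_{k_0}+(p,-q)$ and
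\[
y=\frac1{2\sigma^2}\Big(\frac p{\zeta^2}+\frac q{(1-\zeta)^2}\Big),\qquad
\Xi=C_0\Big(\frac1{y^3}+\frac{y^4}{(m+n)^{1/3}}\Big).
\]
If $C_0\le y\le c_0(m+n)^{1/3}$, $\epsilon\in[0,1/2]$ and $|w-\zeta|,|z-\zeta|\le\epsilon y/\sigma$, then
\[
e^{-\Xi}\,\Psi((1+\epsilon)y)\le\P\{Z_\nu^{w,z}(x)>k_0+r\}\le e^{\Xi}\,\Psi((1-\epsilon)y).
\]
\end{cor}

When $m=n$, one has $y=r/(2^{5/3}n^{2/3})$ for every shape of $\nu$. With $\epsilon=0$ this gives the example in the introduction.

\subsection{The first step probability}

Theorem \ref{TMain} is deduced from the following statement.

\begin{prop}\label{PFirst}
Let $m,n\ge1$ and $z\in(\zeta,1)$.
\begin{enumerate}[\normalfont(a)]
\item $\cP^z(m,n)\le e^{-\Phi}$.
\item $\cP^z(m,n)=Ke^{-\Phi}\big(1+O(1/\min\{\Phi,m,n\})\big)$ when $\min\{\Phi,m,n\}$ exceeds an absolute constant.
\end{enumerate}
\end{prop}

Part (b) rests on an exact formula. Let $\Gamma_-$ be a counterclockwise circle around $0$ and $\Gamma_+$ a clockwise circle around $z$ and $1$, bounding disjoint closed discs. For $t>0$ define
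\begin{equation}\label{EQ}
\cE(v)=\frac{v^me^{-tv}}{(1-v)^n},\qquad
Q_\epsilon(u,u')=\int_{\Gamma_+}\frac{\cE(v)}{v-u'}\Big(\frac1{v-u}+\epsilon(z-u)\Big)\frac{\dd v}{2\pi\ii}.
\end{equation}
With the convention $u_0=z$, set
\begin{align}
D_k(u_1,\dots,u_k)&=\partial_\epsilon\big|_{\epsilon=0}\det\big[Q_\epsilon(u_i,u_j)\big]_{i,j=0}^k,\label{ED}\\
\rho_k(t)&=\frac{(-1)^k}{k!\,\cE(z)}\int_{\Gamma_-^k}D_k(u_1,\dots,u_k)\prod_{i=1}^k\frac{\dd u_i}{2\pi\ii\,\cE(u_i)} .\label{Erho}
\end{align}

\begin{prop}\label{PFormula}
For $m,n\ge1$, $z\in(0,1)$ and $t>0$,
\[
\P\{A^z\in\dd t,\ A^z>B^z\}=\rho(t)\,\dd t,\qquad\text{where }\rho=\sum_{k=1}^{\max\{m,n\}}\rho_k .
\]
\end{prop}

For $m=n=1$, evaluating the residues gives $\rho(t)=ze^{-t}\big(\frac{e^{(1-z)t}-1}{1-z}-t\big)$, which agrees with a direct computation.

\section{Applications of the main asymptotics}\label{SApp}

\subsection{The tail of the Pr\"ahofer--Spohn distribution}

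Let $\mathcal B$ be a standard two-sided Brownian motion and $\mathcal A$ an independent Airy$_2$ process. Let $U$ be the almost surely unique maximizer of $u\mapsto\sqrt2\,\mathcal B(u)+\mathcal A(u)-u^2$.

\begin{thm}\label{TKPZ}
For every $y>0$, $\P\{U>y\}\le e^{-8y^3/27}$. As $y\to\infty$,
\[
\P\{U>y\}=\frac{243\sqrt3}{32\pi}\,y^{-6}e^{-8y^3/27}\big(1+O(y^{-3})\big).
\]
\end{thm}

\subsection{The stationary competition interface}

In the stationary model with parameter $z$, let $\varphi_N$ be the largest $i\in\{0,\dots,N\}$ for which the geodesic from the origin to $(i,N+1-i)$ starts with a vertical step. The path $(\varphi_N,N-\varphi_N)_{N\ge0}$ is the competition interface. The following sharpens the cubic-exponential bounds of \cite[Theorem 4.4]{EJS}.

\begin{thm}\label{TCif}
Let $0\le k<N$, $(m,n)=(k+1,N-k)$ and $z\in(\zeta(m,n),1)$. Then parts {\rm(a)} and {\rm(b)} of Theorem \ref{TMain} hold for $\P\{\varphi_N\le k\}$.
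\end{thm}

\subsection{The passage time given an unlikely first step}

\begin{thm}\label{TCLT}
Let $(m,n,z)$ vary so that $z\in(\zeta,1)$ and $\min\{\Phi,m,n\}\to\infty$. Conditionally on $A^z>B^z$, the variable $\lambda\sqrt{(2+\theta)/\Lambda}\,(G^{z,z}-t_*)$ converges in distribution to a standard normal.
\end{thm}

In the moderate range, $t_*-\gamma\sim\sigma y^2/9$ and $M(z)-\gamma\sim\sigma y^2$. The conditioning thus removes eight ninths of the excess of the mean passage time over $\gamma$.

\section{Proofs of the exit point asymptotics}\label{SPf}

Sections \ref{SsUB}--\ref{SsPfFirst} prove Propositions \ref{PFirst} and \ref{PFormula}. There we abbreviate $A=A^z$ and $B=B^z$. Theorem \ref{TMain} and its corollaries are proved in Sections \ref{SsPfMain} and \ref{SsPfCor}.

\subsection{Proof of the upper bound for the first step probability}\label{SsUB}

Let $f_t(u)=m\log u-n\log(1-u)-tu$, so that $\cE=e^{f_t}$. For $t>\gamma$ let $a=a(t)<\zeta<b=b(t)$ be the solutions of $M(u)=t$. Since $u(1-u)(M(u)-t)$ is a quadratic with leading coefficient $t$,
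\begin{equation}\label{EFactor}
f_t'(u)=M(u)-t=\frac{t(u-a)(u-b)}{u(1-u)},\qquad m=tab,\qquad n=t(1-a)(1-b).
\end{equation}
Define $\sigma_\pm=\sigma_\pm(t)>0$ by
\begin{equation}\label{Esigma}
\sigma_-^2=-M'(a)=\frac{t(b-a)}{a(1-a)},\qquad\sigma_+^2=M'(b)=\frac{t(b-a)}{b(1-b)} .
\end{equation}
Then $a'=-\sigma_-^{-2}$ and $b'=\sigma_+^{-2}$. For $t\in(\gamma,M(z))$ we have $a<b<z$, and we put
\[
J(t)=f_t(a)-f_t(b),\qquad I(t)=f_t(z)-f_t(b),\qquad F(t)=I(t)+J(t).
\]
These functions are positive, $J(\gamma+)=0$, and
\begin{equation}\label{EFder}
J'=b-a,\qquad F'=(b-a)-(z-b),\qquad F''=2\sigma_+^{-2}+\sigma_-^{-2}.
\end{equation}
The derivative $F'$ is negative near $\gamma$ and positive near $M(z)$, so $F$ has a unique minimizer. At that point $b-a=z-b$, and by \eqref{EFactor} this common value solves \eqref{Elambda}. Hence the minimizer is $t_*$, and
\[
a(t_*)=a_*,\qquad b(t_*)=b_*,\qquad F(t_*)=\Phi,\qquad \lambda^2\sigma_+(t_*)^2=\Lambda,\qquad\lambda^2\sigma_-(t_*)^2=\Lambda/\theta .
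\]

\begin{proof}[Proof of Proposition \ref{PFirst}(a)]
For $t\in(\gamma,M(z))$ consider
\[
X=e^{(b-a)(A^b-t)}\qquad\text{and}\qquad Y=e^{-(z-b)(G^{b,z}-t)} .
\]
Since $A^b\le G^{b,a}$, identity \eqref{ERains} gives
\begin{equation}\label{EXY}
\E[X]\le e^{-J(t)},\qquad\E[Y]=e^{-I(t)} .
\end{equation}
As functions of $\eta$, $X$ is nondecreasing and $Y$ is nonincreasing. By the Harris inequality, $\E[XY]\le e^{-F(t)}$. On the event $\{A>B\}$ we have $A^b\ge A>B$, hence $G^{b,z}=A^b$ and $XY=e^{F'(t)(A^b-t)}$. Therefore
\begin{equation}\label{EHarris}
\E\big[e^{F'(t)(A^b-t)}\one\{A>B\}\big]\le e^{-F(t)} .
\end{equation}
Now take $t=t_*$.
\end{proof}

The same estimates localize $A$ near $t_*$.

\begin{lem}\label{LTails}
Let $t\in(\gamma,M(z))$.
\begin{enumerate}[\normalfont(a)]
\item If $t\ge t_*$, then $\P\{A>B,\ A\ge t\}\le e^{-F(t)}$.
\item If $t\le t_*$ and $J(t)\ge1$, then $\P\{B<A\le t\}\le12J(t)e^{-F(t)}$.
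\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{EHarris}, because $F'(t)\ge0$ and $A^b\ge A$.

For (b), let $s\in(\gamma,M(z))$. Markov's inequality and \eqref{EXY} give
\[
\P\{A>s\}\le\P\{A^{b(s)}>s\}\le e^{-J(s)},\qquad\P\{G^{b(s),z}\le s\}\le e^{-I(s)} .
\]
By the Harris inequality the last probability is at least $\P\{A^{b(s)}\le s\}\P\{B\le s\}$. Thus
\[
\P\{B\le s\}\le\frac{e^{-I(s)}}{1-e^{-J(s)}} .
\]
Let $k=\lfloor J(t)\rfloor$, so that $J(t)/k\in[1,2]$. Choose $s_1<\dots<s_k=t$ with $J(s_i)=iJ(t)/k$, and put $s_0=-\infty$. Then $\P\{A>s_{i-1}\}\le e^{2-J(s_i)}$ for every $i\in[k]$. One more use of the Harris inequality yields
\[
\P\{B<A\le t\}\le\sum_{i=1}^k\P\{A>s_{i-1},\ B\le s_i\}\le\sum_{i=1}^k\frac{e^2}{1-e^{-1}}\,e^{-F(s_i)} .
\]
Finally, $F(s_i)\ge F(t)$ because $F$ decreases on $(\gamma,t_*]$.
\end{proof}

\subsection{Proof of the exact formula}

We recall the RSK correspondence for real arrays; see \cite{Knuth} and \cite[Section 8]{OSZ}. For $\kappa=(\kappa_0,\dots,\kappa_N)$ and $\mu=(\mu_1,\dots,\mu_N)$, write $\mu\prec\kappa$ if $\kappa_0\ge\mu_1\ge\kappa_1\ge\dots\ge\mu_N\ge\kappa_N\ge0$. Write $|\kappa|$ for the sum of the entries. A Gelfand--Tsetlin pattern is a chain $\kappa^{(1)}\prec\dots\prec\kappa^{(N+1)}$ with $\kappa^{(k)}\in\R^k$.

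RSK is a volume-preserving bijection from nonnegative $(N+1)\times(N+1)$ arrays onto pairs of patterns with the same top level $\kappa^{(N+1)}$. In the first pattern, $|\kappa^{(k)}|$ is the total weight of the first $k$ columns, and the largest entry of $\kappa^{(k)}$ is the passage time across those columns. The second pattern has the same properties for rows.

Let $\alpha=(\alpha_0,\dots,\alpha_N)$ have distinct entries, and let $\alpha'=(\alpha_1,\dots,\alpha_N)$. The function
\[
H_\alpha(\kappa)=\frac{\det[e^{\alpha_i\kappa_j}]_{i,j=0}^N}{\Delta(\alpha)},\qquad\Delta(\alpha)=\prod_{i<j}(\alpha_i-\alpha_j),
\]
is the continuous analogue of a Schur polynomial. It obeys the classical branching rule
\begin{equation}\label{EBranch}
H_\alpha(\kappa)=\int_{\mu\prec\kappa}H_{\alpha'}(\mu)\,e^{\alpha_0(|\kappa|-|\mu|)}\,\dd\mu .
\end{equation}

\begin{proof}[Proof of Proposition \ref{PFormula}]
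Let $N=\max\{m,n\}$. We first treat an inhomogeneous model on $\{0,\dots,N\}^2$. Take $\alpha_0=\beta_0=z$, distinct $\alpha_1,\dots,\alpha_N<z$, and distinct $\beta_1,\dots,\beta_N>z$. Give each vertex $(i,j)\ne(0,0)$ the weight $\eta(i,j)/(\beta_j-\alpha_i)$. In Steps 1--3, $A$ and $B$ are the passage times from $(1,0)$ and $(0,1)$ to $(N,N)$ in this model. Put $\mathcal N=\prod_{(i,j)\ne(0,0)}(\beta_j-\alpha_i)$.

\smallskip
\emph{Step 1: a determinant for the density.}
Give the origin an independent weight $\xi$ distributed according to Lebesgue measure on $(0,\infty)$. The full array $(x_{ij})$ then has the $\sigma$-finite law with density $\mathcal N\exp\{\sum_{i,j}(\alpha_i-\beta_j)x_{ij}\}$. Apply RSK to the array rotated by $180^\circ$, so that column $0$ comes last. Let $\mu\prec\kappa$ be the top two levels of the first pattern. Then
\[
\mu_1=A,\qquad\kappa_0=\xi+\max\{A,B\}.
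\]
Integrating out all other levels of both patterns by \eqref{EBranch}, we find that $(\mu,\kappa)$ has density
\[
\mathcal N\,H_{\alpha'}(\mu)\,e^{z(|\kappa|-|\mu|)}\,H_{-\beta}(\kappa)\,\one\{\mu\prec\kappa\}.
\]
Write $\kappa'=(\kappa_1,\dots,\kappa_N)$. To integrate out $\mu_2,\dots,\mu_N$, replace $\kappa_0$ by $t$ in \eqref{EBranch} and apply $\partial_t-z$. This shows that $(\mu_1,\kappa)$ has density
\[
\mathcal N\,e^{z(\kappa_0-t)}\,\big[(\partial_t-z)H_\alpha(t,\kappa')\big]\,H_{-\beta}(\kappa)\qquad\text{at }\mu_1=t\in(\kappa_1,\kappa_0).
\]

Let $\phi$ be continuous with compact support in $(0,\infty)$, and integrate $\delta^{-1}\phi(\mu_1)\one\{\kappa_0-\mu_1\le\delta\}$ against this law. Since $\kappa_0-\mu_1=\xi+(B-A)^+$, the result equals $\E[\phi(A)(1-(B-A)^+/\delta)^+]$. As $\delta\downarrow0$ this tends to $\E[\phi(A)\one\{A>B\}]$, because $\P\{A=B\}=0$. So the density of $A$ on $\{A>B\}$ is
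\[
\widetilde\rho(t)=\mathcal N\int_{t>\kappa_1>\dots>\kappa_N>0}\big[(\partial_t-z)H_\alpha(t,\kappa')\big]H_{-\beta}(t,\kappa')\,\dd\kappa' .
\]
Define linear functionals
\[
\mathcal L_i^\epsilon(g)=\int_0^te^{\alpha_is}g(s)\,\dd s+\epsilon(\alpha_i-z)e^{\alpha_it}g(t),\qquad 0\le i\le N.
\]
Apply Andr\'eief's identity on the space consisting of $[0,t]$ and one extra atom of mass $\epsilon$. Comparing the terms linear in $\epsilon$ gives
\begin{equation}\label{EGram}
\widetilde\rho(t)=\frac{\mathcal N}{\Delta(\alpha)\Delta(-\beta)}\,\partial_\epsilon\big|_{\epsilon=0}\det\big[\mathcal L_i^\epsilon(e^{-\beta_l\,\cdot})\big]_{i,l=0}^N .
\end{equation}
The factors containing $z$ cancel in the fraction. By Cauchy's determinant formula, what remains of the fraction is $1/\det\mathsf C$, where $\mathsf C=[(\beta_l-\alpha_i)^{-1}]_{i,l=1}^N$.

\smallskip
\emph{Step 2: column operations.}
Let $h(v)=\prod_{i=1}^N(v-\alpha_i)/(\beta_i-v)$. In this step and the next, $\Gamma_+$ is a union of clockwise circles enclosing $\beta_0,\dots,\beta_N$, and $\Gamma_-$ is a union of counterclockwise circles enclosing $\alpha_1,\dots,\alpha_N$. All the closed discs are disjoint. We define $Q_\epsilon$, $D_k$ and $\rho_k$ by \eqref{EQ}--\eqref{Erho} with $\cE(v)=h(v)e^{-tv}$.

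Partial fractions define a matrix $\mathsf Y$ through
\[
\frac{h(v)}{v-\alpha_j}=\sum_{l=0}^N\frac{\mathsf Y_{lj}}{\beta_l-v},\qquad0\le j\le N.
\]
Here $\mathsf Y_{00}=-h(z)$ and $\mathsf Y_{0j}=0$ for $j\ge1$. Evaluating at $v=\alpha_i$ shows that $\mathsf C\,[\mathsf Y_{lj}]_{l,j=1}^N$ is diagonal with entries $h'(\alpha_i)$. Hence
\begin{equation}\label{EdetY}
\det\mathsf C\,\det\mathsf Y=-h(z)\prod_{i=1}^Nh'(\alpha_i).
\end{equation}
Multiplying the matrix in \eqref{EGram} on the right by $\mathsf Y$ replaces the exponentials by
\[
\psi_j(s)=\sum_{l=0}^N\mathsf Y_{lj}e^{-\beta_ls}=\int_{\Gamma_+}\frac{h(v)e^{-sv}}{v-\alpha_j}\frac{\dd v}{2\pi\ii}.
\]
Performing the $s$-integral gives
\[
\mathcal L_i^\epsilon(\psi_j)=\int_{\Gamma_+}\frac{h(v)}{(v-\alpha_j)(v-\alpha_i)}\frac{\dd v}{2\pi\ii}-e^{t\alpha_i}Q_\epsilon(\alpha_i,\alpha_j).
\]
The first integrand is rational and $O(|v|^{-2})$ at infinity. Its integral is therefore the sum of its residues outside $\Gamma_+$. This sum is $h'(\alpha_i)$ if $i=j\ge1$, and zero otherwise.

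\smallskip
\emph{Step 3: expansion in minors.}
Expand $\det[\mathcal L_i^\epsilon(\psi_j)]$ in principal minors of its second part. The index $0$ belongs to every minor, since the diagonal part vanishes there. With \eqref{EGram} and \eqref{EdetY} this gives
\[
\widetilde\rho(t)=\frac1{\cE(z)}\sum_{S\subset[N]}(-1)^{|S|}D_{|S|}\big((\alpha_i)_{i\in S}\big)\prod_{i\in S}\frac{e^{t\alpha_i}}{h'(\alpha_i)} .
\]
The term $S=\emptyset$ vanishes because $Q_\epsilon(z,z)$ does not depend on $\epsilon$. The function $D_k$ is symmetric, analytic outside $\Gamma_+$, and zero when two arguments coincide. The residue of $1/\cE$ at $\alpha_i$ is $e^{t\alpha_i}/h'(\alpha_i)$. By the residue theorem, $\widetilde\rho=\sum_{k=1}^N\rho_k$.

\smallskip
\emph{Step 4: the homogeneous limit.}
For large $T$ choose
\[
\alpha_i=\begin{cases}-i/T,&1\le i\le m,\\-T-i/(2N),&m<i\le N,\end{cases}\qquad
\beta_j=\begin{cases}1+j/T,&1\le j\le n,\\T+j/(2N),&n<j\le N.\end{cases}
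\]
As $T\to\infty$, the weights in $[0,m]\times[0,n]$ converge to the stationary weights and all other weights converge to zero. So $(A,B)$ converges almost surely to $(A^z,B^z)$, and $\P\{A^z=B^z\}=0$.

Use the two circles of the statement as contours. Add to $\Gamma_+$ the unit circle about $T$ if $m>n$, and add to $\Gamma_-$ the unit circle about $-T$ if $n>m$. Multiplying $h$ by a constant does not change $\rho_k$. Moreover $T^{m-n}h(v)\to v^m(1-v)^{-n}$, at $z$ and uniformly on the two fixed circles. The contribution of the added circle is at most a power of $T$ times $e^{-tT}$. Hence each $\rho_k(t)$ converges to the expression \eqref{Erho}, locally uniformly in $t>0$. Integrating against a test function $\phi$ completes the proof.
\end{proof}

\subsection{Uniform control of the saddle points}

From here on $z\in(\zeta,1)$. The next two lemmas take the place of a cone condition.

\begin{lem}\label{LSize}
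The following inequalities hold.
\begin{enumerate}[\normalfont(a)]
\item $\lambda\le\min\{b_*,1-b_*\}$ and $\theta\le2a_*/b_*\le2$.
\item $J(t_*)\le\Lambda$ and $\Lambda\ge\min\{\Phi/3,\,n/12\}$.
\item $\theta\ge\min\{1/2,\,1/(8\Lambda)\}$ and $\sigma_-(t_*)^2\min\{a_*,\lambda\}^2\ge\frac12\min\{\Lambda,m\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit the stars. Part (a) follows from $b=a+\lambda$, $1-b=1-z+\lambda$ and $1-a=1-b+\lambda\le2(1-b)$.

For $u\in[a,b]$ we have $(u-a)/u\le\lambda/b$ and $(b-u)/(1-u)\le\lambda/(1-b)$. Integrating \eqref{EFactor} over $[a,b]$ gives $J\le\Lambda$. Integrating it over $[b,z]$ gives $I\le t\lambda^3/(b(1-z))$. If $1-z\ge\lambda$, then $1-b\le2(1-z)$, so $I\le2\Lambda$ and $\Phi\le3\Lambda$. If $1-z<\lambda$, then $1-b<2\lambda$ and $1-a<3\lambda$, so
\[
\Lambda=\frac{n\lambda^3}{b(1-a)(1-b)^2}\ge\frac n{12}.
\]
This proves (b).

If $a\ge\lambda$, then $\theta\ge a/b\ge1/2$ and $\sigma_-^2\lambda^2=\Lambda/\theta\ge\Lambda/2$. If $a<\lambda$, then $b<2\lambda$, and so
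\[
\theta\Lambda=\frac{m(1-a)\lambda^3}{b^3(1-b)^2}\ge\frac18,\qquad\sigma_-^2a^2=\frac{m\lambda}{b(1-a)}\ge\frac m2 .\qedhere
\]
\end{proof}

Put $\tau=\Lambda/\lambda$ and write $t=t_*+\tau r$. For each of the seven functions
\[
g\in\{t,\ a,\ b,\ 1-a,\ 1-b,\ b-a,\ z-b\}
\]
of $t$, let $X_g(r)=g(t_*+\tau r)/g(t_*)$.

\begin{lem}\label{LWindow}
There is an absolute $r_0>0$ such that the following hold for $|r|\le2r_0$. The point $t_*+\tau r$ lies in $(\gamma,M(z))$, each $X_g(r)$ lies in $[1/2,2]$, and the first four derivatives of each $X_g$ are $O(1)$.
\end{lem}

\begin{proof}
By \eqref{Esigma},
\[
\frac{\dd t}{\dd r}=\frac{\lambda^2t_*}{b_*(1-b_*)},\qquad
\frac{\dd b}{\dd r}=\lambda\,\frac{X_bX_{1-b}}{X_tX_{b-a}},\qquad
\frac{\dd a}{\dd r}=-\lambda\theta\,\frac{X_aX_{1-a}}{X_tX_{b-a}} .
\]
Lemma \ref{LSize}(a) gives $\lambda^2\le b_*(1-b_*)$ and $\lambda\theta\le2\min\{a_*,\lambda\}$. The values of $b$, $1-a$, $1-b$, $b-a$ and $z-b$ at $t_*$ are at least $\lambda$. So each $X_g'$ is a sum of at most two Laurent monomials in the $X$'s, with coefficients bounded by $2$ in absolute value.

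While all $X_g$ stay in $[1/2,2]$, repeated differentiation of this system bounds their first four derivatives by an absolute constant. Since $X_g(0)=1$, they stay in $[1/2,2]$ on an interval of absolute length around $0$. On that interval $t$ cannot reach $\gamma$ or $M(z)$, where $X_{b-a}$ or $X_{z-b}$ would vanish.
\end{proof}

Let $t_\pm=t_*\pm r_0\tau$ and $R=\min\{\Lambda,m\}^{1/2}$. For $t\in[t_-,t_+]$ the two lemmas give
\begin{equation}\label{EScales}
b-a\asymp z-b\asymp\lambda,\qquad\lambda\sigma_+\asymp\sqrt\Lambda,\qquad\sigma_-\min\{a,\lambda\}\ge cR,\qquad\sigma_+\le C\sigma_- .
\end{equation}
By \eqref{EFder}, for $|r|\le2r_0$,
\begin{equation}\label{EFr}
\frac{\dd J}{\dd r}=\Lambda X_{b-a},\qquad\frac{\dd F}{\dd r}=\Lambda(X_{b-a}-X_{z-b}),\qquad\frac{\dd^2F}{\dd r^2}\ge c\Lambda,\qquad\frac{\dd^2F}{\dd r^2}\Big|_{r=0}=(2+\theta)\Lambda .
\end{equation}
Integrating the first relation over $[-2r_0,-r_0]$ and using the third, we obtain
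\begin{equation}\label{EGap}
J(t)\ge c\Lambda\ \text{ for }t\in[t_-,t_+],\qquad F(t_\pm)\ge\Phi+c\Lambda .
\end{equation}

\subsection{Asymptotics of the density}

\begin{lem}\label{LDensity}
If $R\ge1$ and $t\in[t_-,t_+]$, then $\rho(t)=\bar\rho(t)(1+O(R^{-2}))$, where
\[
\bar\rho(t)=\frac{(z-a)^2\,e^{-F(t)}}{(2\pi)^{3/2}(b-a)^2(z-b)^4\,\sigma_+^4\sigma_-} .
\]
\end{lem}

\begin{proof}
\emph{Step 1: contours.}
Take $\Gamma_-=\{|u|=a\}$ and $\Gamma_+=\{|1-v|=1-b\}$. For $u\in\Gamma_-$ and $v\in\Gamma_+$,
\begin{equation}\label{EDist}
|v-u|\ge b-a,\qquad|v-z|\ge z-b .
\end{equation}
Let $u\in\Gamma_-$ and $s=|u-a|^2$. Then $a-\Re u=s/(2a)$ and $|1-u|^2=(1-a)^2+s/a$. By \eqref{EFactor},
\[
\log\Big|\frac{\cE(a)}{\cE(u)}\Big|=\frac n2\log\Big(1+\frac s{a(1-a)^2}\Big)-\frac{ts}{2a}\le\frac s{2a}\Big(\frac n{(1-a)^2}-t\Big)=-\frac{\sigma_-^2s}2 .
\]
For $v\in\Gamma_+$ and $s=|v-b|^2$ we have $\Re v-b=s/(2(1-b))$ and $|v|^2=b^2+s/(1-b)$, and the same computation applies. Thus
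\begin{equation}\label{EGauss}
\Big|\frac{\cE(a)}{\cE(u)}\Big|\le e^{-\sigma_-^2|u-a|^2/2}\ \text{ on }\Gamma_-,\qquad
\Big|\frac{\cE(v)}{\cE(b)}\Big|\le e^{-\sigma_+^2|v-b|^2/2}\ \text{ on }\Gamma_+ .
\end{equation}
A chord of a circle is at least $2/\pi$ times the shorter arc. Also $|z-u|\le C\lambda+|u-a|$ and $\sigma_-^{-1}\le C\lambda$ by \eqref{EScales}. It follows that
\begin{equation}\label{EL1}
\int_{\Gamma_+}|\cE(v)||\dd v|\le\frac{C\cE(b)}{\sigma_+},\qquad
\int_{\Gamma_-}\Big(1+\frac{|z-u|}\lambda\Big)\frac{|\dd u|}{|\cE(u)|}\le\frac C{\sigma_-\cE(a)} .
\end{equation}

\smallskip
\emph{Step 2: the terms with $k\ge2$.}
Let $\Theta=\cE(b)/(\lambda^2\sigma_+)$. For $u,u'\in\Gamma_-\cup\{z\}$, \eqref{EScales}, \eqref{EDist} and \eqref{EL1} give
\[
|Q_0(u,u')|\le C\Theta,\qquad|\partial_\epsilon Q_\epsilon(u,u')|\le C\Theta\lambda|z-u| .
\]
Differentiate the determinant in \eqref{ED} row by row and apply Hadamard's inequality. This yields
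\[
|D_k|\le(k+1)^{(k+1)/2}(C\Theta)^{k+1}\lambda\sum_{i=1}^k|z-u_i| .
\]
Hence, by \eqref{EL1},
\[
|\rho_k(t)|\le\frac{C^k\,k\,(k+1)^{(k+1)/2}}{k!}\,\frac{e^{-I(t)}}{\sigma_+}\,\chi^k,\qquad\text{where }\chi=\frac{e^{-J(t)}}{\lambda^2\sigma_+\sigma_-}\le C .
\]
Summing over $k$ and using \eqref{EScales} and \eqref{EGap}, we get
\begin{equation}\label{EHigher}
\sum_{k\ge2}|\rho_k(t)|\le C\,\frac{e^{-I(t)}}{\sigma_+}\chi^2=Ce^{-J(t)}\,\frac{\sigma_+}{\sigma_-}\,\frac{e^{-F(t)}}{\lambda^4\sigma_+^4\sigma_-}\le Ce^{-c\Lambda}\bar\rho(t).
\end{equation}

\smallskip
\emph{Step 3: the term $k=1$.}
Expanding the $2\times2$ determinant gives
\begin{align*}
D_1(u)&=(z-u)\int_{\Gamma_+^2}\frac{\cE(v_1)\cE(v_2)}{v_1-z}\Big(\frac1{(v_1-z)(v_2-u)}-\frac1{(v_1-u)(v_2-z)}\Big)\frac{\dd v_1\dd v_2}{(2\pi\ii)^2}\\
&=\frac12\int_{\Gamma_+^2}\cE(v_1)\cE(v_2)(v_1-v_2)^2\,W(u,v_1,v_2)\frac{\dd v_1\dd v_2}{(2\pi\ii)^2},
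\end{align*}
where
\[
W(u,v_1,v_2)=\frac{(z-u)^2}{\prod_{j=1}^2(v_j-z)^2(v_j-u)} .
\]
For the second equality, put the bracket over a common denominator, which gives the numerator $(z-u)(v_2-v_1)$, and symmetrize in $v_1,v_2$.

Parametrize the circles by scaled arc length:
\[
u=a\exp\Big\{\frac{\ii\xi_0}{a\sigma_-}\Big\},\qquad v_j=1-(1-b)\exp\Big\{\frac{-\ii\xi_j}{(1-b)\sigma_+}\Big\}\quad(j=1,2).
\]
The vector $\xi=(\xi_0,\xi_1,\xi_2)$ ranges over the box $\Omega$ in which each angle lies in $[-\pi,\pi]$. By \eqref{EScales} and $1-b\ge z-b$, this box contains a ball of radius $cR$ about the origin. Since $\cE(b)^2/(\cE(a)\cE(z))=e^{-F(t)}$,
\begin{equation}\label{Erho1}
\rho_1(t)=\frac{\bar\rho(t)}{2(2\pi)^{3/2}}\int_\Omega(\xi_1-\xi_2)^2p(\xi)e^{g(\xi)}\,\dd\xi,
\end{equation}
where
\begin{align*}
g(\xi)&=f_t(v_1)+f_t(v_2)-2f_t(b)-f_t(u)+f_t(a),\\
p(\xi)&=\frac{W(u,v_1,v_2)}{W(a,b,b)}\cdot\Big(\frac{\sigma_+(v_1-v_2)}{\ii(\xi_1-\xi_2)}\Big)^2\cdot\frac ua\cdot\frac{(1-v_1)(1-v_2)}{(1-b)^2} .
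\end{align*}

We check the hypotheses of Lemma \ref{LLaplace}. On $\Omega$, \eqref{EGauss} gives $\Re g\le-2|\xi|^2/\pi^2$, and \eqref{EDist} gives $|p|\le|z-u|^2/(z-a)^2\le C(1+|\xi|)^2$. At the origin $p=1$, and $g=-|\xi|^2/2+o(|\xi|^2)$ by \eqref{Esigma}.

Now let $\xi$ be complex with all $|\xi_j|\le cR$, where $c$ is small. By \eqref{EScales},
\[
|u-a|\le\frac{2|\xi_0|}{\sigma_-}\le\frac{\min\{a,b-a\}}8,\qquad|v_j-b|\le\frac{2|\xi_j|}{\sigma_+}\le\frac{\min\{b-a,z-b\}}8 .
\]
So $p$ and $g$ are analytic on this polydisc and $|p|\le C$ there. By \eqref{EFactor}, $|f_t'(u)|\le C\sigma_-^2|u-a|$ and $|f_t'(v_j)|\le C\sigma_+^2|v_j-b|$, whence $|g|\le CR^2$. Cauchy's estimates give the derivative bounds of Lemma \ref{LLaplace} on a polydisc of half the radius.

The integral in \eqref{Erho1} is therefore $2(2\pi)^{3/2}+O(R^{-2})$. Together with \eqref{EHigher} and $R^2\le\Lambda$, this proves the lemma.
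\end{proof}

\subsection{Proof of the asymptotics for the first step probability}\label{SsPfFirst}

\begin{proof}[Proof of Proposition \ref{PFirst}(b)]
By Lemma \ref{LSize}(b), $\Lambda\ge R^2\ge\min\{\Phi,m,n\}/12$. We may thus assume that $R$ is large, and it suffices to obtain a relative error $O(R^{-2})$.

By \eqref{EGap} and Lemma \ref{LSize}(b), $1\le J(t_-)\le\Lambda$. By Lemma \ref{LSize}(a) and (c), $K\ge c\Lambda^{-5/2}$. Lemma \ref{LTails} and \eqref{EGap} now give
\begin{equation}\label{EOutside}
\P\{A>B,\ A\notin[t_-,t_+]\}\le13\Lambda e^{-\Phi-c\Lambda}\le C\Lambda^{-1}Ke^{-\Phi} .
\end{equation}

It remains to integrate $\bar\rho$ over $[t_-,t_+]$. Put $\xi=r\sqrt{(2+\theta)\Lambda}$ and write
\begin{equation}\label{Erhobar}
\bar\rho(t)=\bar\rho(t_*)\,p(\xi)e^{g(\xi)},\qquad g(\xi)=\Phi-F(t).
\end{equation}
The amplitude $p$ is a product of fixed powers of the functions in Lemma \ref{LWindow} and of $(X_{b-a}+X_{z-b})/2$. By that lemma and \eqref{EFr}, Lemma \ref{LLaplace} applies in dimension one with large parameter $\sqrt\Lambda$. It gives
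\[
\int_{t_-}^{t_+}\bar\rho(t)\,\dd t=\bar\rho(t_*)\,\tau\sqrt{\frac{2\pi}{(2+\theta)\Lambda}}\,\big(1+O(\Lambda^{-1})\big).
\]
Here
\[
\bar\rho(t_*)=\frac{4e^{-\Phi}}{(2\pi)^{3/2}\Lambda^2\sigma_-(t_*)},\qquad\frac\tau{\sigma_-(t_*)}=\sqrt{\theta\Lambda},
\]
so the integral equals $Ke^{-\Phi}(1+O(\Lambda^{-1}))$. Combine this with Proposition \ref{PFormula}, Lemma \ref{LDensity} and \eqref{EOutside}.
\end{proof}

\subsection{Proof of the main theorem}\label{SsPfMain}

The next lemma turns the two inclusions of \cite[Lemma 5.2]{EJS} into an identity.

\begin{lem}\label{LReduce}
With $\nu$, $x$, $k$ and $(m,n)$ as in Theorem \ref{TMain}, $\P\{Z_\nu^z(x)>k\}=\cP^z(m,n)$ for every $z\in(0,1)$.
\end{lem}

\begin{proof}
Let $(p,q)=\nu_k\wedge\nu_{k+1}$. Thus $p$ is the first coordinate of $\nu_k$ and $q$ is the second coordinate of $\nu_{k+1}$. Put $l=Z_\nu^z(x)$. The geodesic ends in the quadrant $\{i>p,\ j>q\}$. It therefore contains either a vertex $(i,q)$ with $i>p$ or a vertex $(p,j)$ with $j>q$, and not both.

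Suppose that it contains $(i,q)$ with $i>p$, and that $l\le k$. Then $\nu_l$ has first coordinate at most $p$, so it precedes $(i,q)$ on the geodesic. Its second coordinate is at least $q$, hence equal to $q$. This forces $\nu_k=(p,q)$ and $\nu_{k+1}=(p+1,q)$. The geodesic then visits $\nu_{k+1}$ after $\nu_l$, contrary to the definition of $l$. So $l>k$ in the first case.

In the second case, $l\ge k+1$ would in the same way force $\nu_{k+1}=(p,q)$ and $\nu_k=(p,q+1)$, with $\nu_k$ visited after $\nu_l$. So $l\le k$ there. Lemma \ref{LEJS}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMain}]
Parts (a) and (b) follow from Lemma \ref{LReduce} and Proposition \ref{PFirst}. Part (c) follows from Lemma \ref{LEJS}(a).
\end{proof}

\subsection{Proofs of the moderate deviation estimates}\label{SsPfCor}

\begin{proof}[Proof of Corollary \ref{CMod}]
Let $d=z-\zeta$ and $\varepsilon=d/(\zeta(1-\zeta))$. Then $y^3=\varepsilon^3mn/\gamma$ and $mn/\gamma\asymp m\wedge n$. Hence $\varepsilon\asymp y(m\wedge n)^{-1/3}$, which is small when $c_0$ is small.

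Since $a_*<\zeta<b_*<z$, we have $\zeta-a_*<\lambda<d$. For $u\in[a_*,z]$ it follows that $u(1-u)=\zeta(1-\zeta)(1+O(\varepsilon))$, and so
\begin{equation}\label{EParabola}
M(u)-\gamma=\frac{\gamma(u-\zeta)^2}{u(1-u)}=\sigma^3(u-\zeta)^2(1+O(\varepsilon)).
\end{equation}
The relations $M(a_*)=M(b_*)$ and $z-b_*=b_*-a_*$ now show that $b_*-\zeta$ and $\zeta-a_*$ both equal $\frac d3(1+O(\varepsilon))$. Therefore
\[
\Phi=\int_{b_*}^z(M-\gamma)\,\dd u-\int_{a_*}^{b_*}(M-\gamma)\,\dd u=\frac{y^3}3\Big(\frac{26}{27}-\frac2{27}+O(\varepsilon)\Big)=\frac8{27}y^3(1+O(\varepsilon)).
\]
Also $t_*=\gamma(1+O(\varepsilon))$, $\theta=1+O(\varepsilon)$ and $\Lambda=\frac8{27}y^3(1+O(\varepsilon))$. Hence
\[
K=\frac2{\pi\sqrt3}\Big(\frac{27}8\Big)^2y^{-6}(1+O(\varepsilon))=\frac{243\sqrt3}{32\pi}y^{-6}(1+O(\varepsilon)).
\]
Finally $\min\{\Phi,m,n\}\asymp y^3$. Both claims follow from Theorem \ref{TMain}.
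\end{proof}

\begin{proof}[Proof of Corollary \ref{CBase}]
In this proof constants depend on $\delta$. Let $N=m+n$. Then $\sigma\asymp N^{1/3}$ and $r=p+q\asymp yN^{2/3}$. For small $c_0$ we have $r\le m/2$ and $z_\pm=\zeta\pm\epsilon y/\sigma\in(0,1)$. Since $x\in V_\nu$, the path $\nu$ takes at least $m$ steps after $\nu_{k_0}$, so $k=k_0+r<\ell$.

The vertex $(m',n')=x-\nu_k\wedge\nu_{k+1}$ is $(m-p,n+q)$ or $(m-p,n+q+1)$. The partial derivatives of $\zeta$ in $m$ and $n$ are $1/(2\sigma^3\zeta^2)$ and $-1/(2\sigma^3(1-\zeta)^2)$. Taylor expansion gives
\[
\zeta-\zeta(m',n')=\frac y\sigma+O\Big(\frac{r^2}{N^2}+\frac1N\Big),\qquad\sigma(m',n')=\sigma\Big(1+O\Big(\frac rN\Big)\Big).
\]
Consequently
\[
\sigma(m',n')\big(z_\pm-\zeta(m',n')\big)=(1\pm\epsilon)y+O(y^2N^{-1/3}).
\]
The error term changes $\log\Psi$ by $O(y^4N^{-1/3})$. Apply Corollary \ref{CMod} at $(m',n')$ with the parameters $z_\pm$, and use $Z_\nu^{z_+}\le Z_\nu^{w,z}\le Z_\nu^{z_-}$ from Lemma \ref{LEJS}(a).
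\end{proof}

\section{Proofs of the applications}\label{SPfApp}

\begin{proof}[Proof of Theorem \ref{TKPZ}]
Take $z=1/2$. Let $\mathsf Z_n=i$ if the geodesic to $(n,n)$ leaves the axes at $(i,0)$, and $\mathsf Z_n=-j$ if it leaves them at $(0,j)$. By \cite[Section 2]{Pim16}, $\mathsf Z_n/(2^{5/3}n^{2/3})$ converges in distribution to $U$.

Fix a continuity point $y>0$ of the law of $U$, and let $r=\lfloor2^{5/3}n^{2/3}y\rfloor$. By Lemma \ref{LEJS}(b), $\P\{\mathsf Z_n>r\}=\cP^{1/2}(n-r,n)$. Moreover $\sigma(n-r,n)(\frac12-\zeta(n-r,n))\to y$. Letting $n\to\infty$ in Corollary \ref{CMod} proves both claims at $y$. They extend to all $y$ by right continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TCif}]
By uniqueness, geodesics from the origin do not meet again after they separate. Hence $\varphi_N\le k$ exactly when the geodesic to $(k+1,N-k)$ starts with a horizontal step. So $\P\{\varphi_N\le k\}=\cP^z(m,n)$, and Proposition \ref{PFirst} applies.
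\end{proof}

\begin{proof}[Proof of Theorem \ref{TCLT}]
On $\{A>B\}$ we have $G^{z,z}=A$. The variable in the theorem is then the value at $t=A$ of the coordinate $\xi$ in \eqref{Erhobar}. In that formula $p(\xi)\to1$ and $g(\xi)\to-\xi^2/2$ for each fixed $\xi$. By Lemma \ref{LDensity} and the computation in Section \ref{SsPfFirst}, the conditional density of $\xi$ converges pointwise to $(2\pi)^{-1/2}e^{-\xi^2/2}$. Scheff\'e's lemma finishes the proof.
\end{proof}

\appendix

\section{A uniform Laplace estimate}\label{SLap}

\begin{lem}\label{LLaplace}
Fix $d\ge1$, an even polynomial $P$ on $\R^d$, and constants $c_1,C_1>0$. Let $R\ge1$, and let $\Omega\subset\R^d$ be a box containing the ball $\Omega_0=\{|\xi|\le c_1R\}$. Suppose that the measurable functions $p,g:\Omega\to\mathbb C$ are smooth on $\Omega_0$ and satisfy the following.
\begin{enumerate}[\normalfont(i)]
\item $\Re g(\xi)\le-c_1|\xi|^2$ and $|p(\xi)|\le C_1(1+|\xi|)^2$ on $\Omega$.
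\item $p(0)=1$, and $g(\xi)=-|\xi|^2/2+o(|\xi|^2)$ as $\xi\to0$.
\item On $\Omega_0$, the derivatives of $p$ of order $j\in\{1,2\}$ are bounded by $C_1R^{-j}$, and those of $g$ of order $j\in\{3,4\}$ by $C_1R^{2-j}$.
\end{enumerate}
Then, with an implied constant that depends only on $d$, $P$, $c_1$ and $C_1$,
\[
\int_\Omega P\,p\,e^g\,\dd\xi=\int_{\R^d}P\,e^{-|\xi|^2/2}\,\dd\xi+O(R^{-2}).
\]
\end{lem}

\begin{proof}
By (i), the region outside $\Omega_0$ contributes $O(R^{-2})$ to both integrals. On $\Omega_0$ put $\widetilde g=g+|\xi|^2/2$. Taylor's theorem gives
\[
p=1+p_1+O(|\xi|^2R^{-2}),\qquad\widetilde g=g_3+O(|\xi|^4R^{-2}),\qquad\widetilde g=O(|\xi|^3R^{-1}).
\]
Here $p_1$ and $g_3$ are homogeneous polynomials of degrees $1$ and $3$ with coefficients $O(R^{-1})$. Let $c_2=\min\{c_1,1/2\}$. The inequality $|e^{\widetilde g}-1-\widetilde g|\le|\widetilde g|^2\max\{1,e^{\Re\widetilde g}\}$ and (i) yield
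\[
p\,e^g=(1+p_1+g_3)e^{-|\xi|^2/2}+O\big(R^{-2}(1+|\xi|)^8e^{-c_2|\xi|^2}\big).
\]
The function $P\cdot(p_1+g_3)e^{-|\xi|^2/2}$ is odd, so its integral over $\Omega_0$ vanishes.
\end{proof}

\end{document}
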